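\documentclass[british,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Ub}{\mathbb{U}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Lt}{\tilde{\mathbb{L}}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\No}{\mathbf{No}}
\newcommand{\OM}{\Rb\langle\!\langle T\rangle\!\rangle}
\newcommand{\inv}{\mathrm{inv}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\quo}{quo}
\DeclareMathOperator{\dist}{dist}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
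\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\title{Rolle's theorem and Descartes' rule of signs for transseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove the intermediate value theorem, Rolle's theorem and Descartes' rule of signs for linear combinations of omega-series whose coefficients are surreal numbers, or lie in any confluent field of transseries. It follows that omega-series and LE-series have the mean value property and are convex when their second derivative is positive, which answers a question of Mantova. It also follows that Taylor's formula with Lagrange remainder holds between any two positive infinite points. The same results hold for finitely nested hyperseries.
\end{abstract}

\maketitle

\section{Introduction}

Transseries are formal series built from one variable using exponentials, logarithms and infinite sums. They can be evaluated at positive infinite arguments, and one would like the resulting functions to obey the theorems of calculus. The global theorems are the delicate ones: the domain is totally disconnected, and no local property prevents a function from jumping across a gap.

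We work in the setting of~\cite{Man26}. A \textbf{field of transseries} is the field of all series $\sum_{i<\alpha} r_i\mf_i$, with $\alpha$ an ordinal, $r_i \in \Rb$, and $(\mf_i)$ strictly decreasing in a given ordered group of \textbf{monomials}. It comes with an isomorphism $\log$ from the monomials onto the purely infinite series, such that $\log(\mf)^n < \mf$ for $\mf > 1$ and $n \in \Nb$. The usual power series extend $\log$ and its inverse $\exp$ to global functions. The field $\OM$ of \textbf{omega-series}~\cite{BM19} is generated by $\Rb$ and a variable $T > \Rb$ under $\exp$, $\log$ and infinite sums. It carries a derivation and a composition, and it contains the field $\LE$ of~\cite{DMM01}.

Fix a field of transseries $\Ub$ that is confluent in the sense of~\cite{Man26}, such as the surreal numbers $\No$ or $\OM$ itself. Each $f \in \OM$ defines a function $x \mapsto f \circ x$ from $\Ub^{>\Rb}$ to $\Ub$ (\cite{Sch01,BM19}), and we write $f(x)$ for $f \circ x$.

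Mantova proved that this function is strictly increasing when $f' > 0$ \cite[Thm.~1]{Man26}. He deduced the intermediate value property, and a Taylor approximation with error $O(f^{(n)}(x)\delta^n)$ for $\delta$ in a bounded range. For $\LE$-series, monotonicity goes back to Edgar~\cite{Edg09}, who also discusses mean value and Taylor-type statements. The mean value property and convexity are left open in~\cite{Man26}. Both concern functions such as $f(t) - ct$ with $c \in \Ub$, which are not omega-series and whose derivatives can change sign.

We therefore study the algebra $\Ac = \Ub \otimes_\Rb \OM$ of finite sums $F = \sum_i c_i f_i$, with $c_i \in \Ub$ and $f_i \in \OM$. We set $F(t) = \sum_i c_i f_i(t)$ and $F' = \sum_i c_i f_i'$.

\begin{mainthm}[Rolle's theorem]\label{rolle}
  Let $F \in \Ac$ and let $x < y$ in $\Ub^{>\Rb}$.
  \begin{enumerate}
    \item On $[x,y]$, the function $F$ takes every value between $F(x)$ and $F(y)$.
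    \item If $F(x) = F(y)$, then $F'(z) = 0$ for some $z \in (x,y)$.
  \end{enumerate}
  In particular, $F$ is strictly increasing on every interval on which $F'$ is positive.
\end{mainthm}

For $F \in \OM$, the last sentence is Mantova's theorem. Write $a \prec b$ if $n|a| < |b|$ for all $n \in \Nb$. By Gaussian elimination on leading monomials, every non-zero $F \in \Ac$ can be put in \textbf{reduced form}
\[ F = c_1 f_1 + \dots + c_n f_n, \qquad 0 < f_1 \prec \dots \prec f_n, \quad c_i \in \Ub^{\neq 0}. \]
The \textbf{multiplicity} of $F$ at $a$ is the least $k$ such that $F^{(k)}(a) \neq 0$.

\begin{mainthm}[Rule of signs]\label{descartes}
  Let $F = \sum_{i=1}^n c_i f_i \in \Ac$ be in reduced form. The number of zeros of $F$ in $\Ub^{>\Rb}$, counted with multiplicity, is at most the number of indices $i$ with $c_i c_{i+1} < 0$.
\end{mainthm}

The resulting bound $n-1$ is optimal for every choice of $f_1,\dots,f_n$, because any $n-1$ zeros can be prescribed. Theorem~\ref{rolle} settles the questions above, and gives Taylor's formula with no restriction on the series or on the increment.

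\begin{maincor}[Taylor--Lagrange formula]\label{lagrange}
  For all $F \in \Ac$, $n \geq 1$ and distinct $x,y \in \Ub^{>\Rb}$, there is $z$ strictly between $x$ and $y$ such that
  \[ F(y) = \sum_{j=0}^{n-1} \frac{F^{(j)}(x)}{j!}(y-x)^j + \frac{F^{(n)}(z)}{n!}(y-x)^n. \]
  In particular, omega-series have the mean value property, and if $f \in \OM$ satisfies $f'' > 0$, then $f'(x) < \frac{f(y)-f(x)}{y-x} < f'(y)$ whenever $\Rb < x < y$.
\end{maincor}

If $F$, $x$, $y$ are $\LE$-series, then $z$ can be found in $\LE$ (Remark~\ref{LE}). Theorem~\ref{descartes} also yields inequalities involving any number of series and points.

\begin{maincor}\label{tp}
  Let $f_1,\dots,f_n \in \OM$.
  \begin{enumerate}
    \item If $0 < f_1 \prec \dots \prec f_n$ and $\Rb < x_1 < \dots < x_n$, then $\det(f_i(x_j)) > 0$.
    \item If $P \in \Ub[Y_1,\dots,Y_n]$ has degree $d$, then $P(f_1(t),\dots,f_n(t))$ either vanishes identically or has fewer than $\binom{n+d}{d}$ zeros. The preimage under $(f_1,\dots,f_n)$ of any semialgebraic subclass of $\Ub^n$ is a finite union of points and intervals of $\Ub^{>\Rb}$.
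  \end{enumerate}
\end{maincor}

The proofs use only a short list of properties of composition, which define what we call a Taylor action (Definition~\ref{action}). The main one is the exact Taylor expansion established by Bagayoko and Mantova~\cite{BM25}. The arguments therefore apply to the field $\Lt$ of finitely nested hyperseries~\cite{BHK21,Bag22}.

\begin{mainthm}[Hyperseries]\label{hyper}
  The four statements above hold with $\Lt$ in place of both $\OM$ and $\Ub$. More generally, they hold, and so does monotonicity, for every Taylor action of $\Lt$ in which the hyperlogarithms are strictly increasing.
\end{mainthm}

Monotonicity of $\Lt$ acting on itself was known~\cite{Bag25}. The second half of Theorem~\ref{hyper} addresses another question in~\cite{Man26}: given Taylor expansions, monotonicity needs no growth condition on the hyperlogarithms beyond their being increasing.

The heart of the paper is Theorem~\ref{gap}, which says that a non-zero $F \in \Ac$ has constant sign around every gap of $\Ub^{>\Rb}$. We collect the terms of $F$ into groups within which all ratios vary boundedly near the gap. The terms in one group may cancel heavily, but a Wronskian limits the cancellation, and the group behaves like a single series times a polynomial. Different groups cannot cancel at all.

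Several of the tools are borrowed. Splitting a series into flat and steep parts is standard in the subject (\cite{DMM01,Sch01,BM25}). A case analysis of cuts also underlies van der Hoeven's differential intermediate value theorem~\cite{Hoe06}, which concerns differential polynomials rather than compositions. Our use of Weierstrass division is a simple case of that in~\cite{CLR08}, and the passage from Rolle's theorem to the rule of signs is Laguerre's argument (see~\cite[Part~V]{PS76}).

We fall short of the strongest statement one could hope for. Berarducci and Mantova suggested in~\cite{BM19} that $\No$, expanded by all omega-series restricted to half-lines, could be o-minimal. Corollary~\ref{tp}(2) gives the required finiteness, uniformly in the parameters, for formulas in which the series are applied only to the free variable. We do not prove it when series are applied to expressions involving parameters, or to quantified variables. Infinitely many terms can then cancel, and we have no substitute for the Wronskian estimate.

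\tableofcontents

\section{Some preliminaries}

We write $a \preceq b$ if $|a| \leq n|b|$ for some $n \in \Nb$, $a \asymp b$ if $a \preceq b \preceq a$, and $a \sim b$ if $a - b \prec a$. The symbols $O(b)$ and $o(b)$ stand for unspecified elements that are $\preceq b$ and $\prec b$ respectively. We put $f^\dagger = f'/f$.

A family of series is \textbf{summable} if the union of the supports is a reverse well-ordered set and each monomial occurs in finitely many members. An $\Rb$-linear map is \textbf{strongly linear} if it preserves summable families and their sums.

\begin{fact}\label{hahn}
  Every field of transseries is real closed and has the following standard properties.
  \begin{enumerate}
    \item If all members of a summable family are $\preceq b$, then so is the sum. The same holds for $\prec b$.
    \item (Neumann's lemma.) If $S$ is a reverse well-ordered set of infinitesimal monomials, then so is $\bigcup_{k \geq 1} S^k$, and each monomial lies in finitely many $S^k$.
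    \item Any \emph{set} of pairwise intersecting classes of the form $\{t : t - a \preceq \rho\}$ has a common point.
  \end{enumerate}
\end{fact}

From now on, $\Hb$ is a field of transseries with a strongly linear derivation such that $(\log f)' = f^\dagger$. We assume that $\Hb$ is an $H$-field, that is, the constant field is $\Rb$ and $f > \Rb$ implies $f' > 0$. We also fix $T \in \Hb^{>\Rb}$ with $T' = 1$.

\begin{defn}\label{action}
  A \textbf{Taylor action} of $\Hb$ on a field of transseries $\Ub$ is a map $(f,x) \mapsto f(x)$ from $\Hb \times \Ub^{>\Rb}$ to $\Ub$ with the following properties.
  \begin{enumerate}
    \item[(A1)] For each $x$, the map $f \mapsto f(x)$ is a strongly linear embedding of ordered fields that commutes with $\log$ and sends $T$ to $x$.
    \item[(A2)] There is a composition $\circ : \Hb \times \Hb^{>\Rb} \to \Hb$ such that $(f \circ g)(x) = f(g(x))$, and under which $\Hb^{>\Rb}$ is a group with identity $T$.
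    \item[(A3)] If $\delta \prec x$ and $\mf^\dagger(x)\delta \prec 1$ for all $\mf \in \supp f$, then $(f^{(k)}(x)\delta^k)_{k \in \Nb}$ is summable and $f(x+\delta) = \sum_k f^{(k)}(x)\delta^k/k!$.
  \end{enumerate}
  The action is \textbf{monotonic} if $x \mapsto f(x)$ is strictly increasing for every $f > \Rb$.
\end{defn}

By (A1), evaluation at a point preserves and reflects $\prec$, $\preceq$, $\asymp$ and $\sim$. By (A2), every $f > \Rb$ induces a bijection of $\Ub^{>\Rb}$.

\begin{fact}\label{hfield}
  Let $f,g \in \Hb$ with $0 \neq g \not\asymp 1$. Then $f \preceq g$ implies $f' \preceq g'$, and $f \prec g$ implies $f' \prec g'$ (see~\cite[Ch.~9--10]{ADH17}). Applying this to $\log|g|$, we obtain:
  \begin{enumerate}
    \item if $f \preceq 1$, then $f' \prec g^\dagger$, and in particular $f' \prec 1/T$;
    \item if $1 \preceq f \preceq g$, then $f^\dagger \preceq g^\dagger$.
  \end{enumerate}
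\end{fact}

For non-zero $h \in \Hb$, we measure the rate at which $h$ varies by
\[ \sigma_h = |h^\dagger| + \frac{1}{T}. \]

\begin{lem}\label{sigma}
  Let $f,g,h \in \Hb$ with $g,h \neq 0$, and let $k \in \Nb$.
  \begin{enumerate}
    \item We have $\sigma_{gh} \leq \sigma_g + \sigma_h$ and $\sigma_{1/h} = \sigma_h$. If $g \asymp h$, then $\sigma_g \asymp \sigma_h$.
    \item We have $\sigma_{\sigma_h} \preceq \sigma_h$. If $h \not\asymp 1$, then $\sigma_{h'} \preceq \sigma_h$.
    \item If $f \preceq h$, then $f^{(k)} \preceq h\sigma_h^k$.
    \item If $0 < g \prec 1$ and $\sigma_h \prec \sigma_g$, then $g\sigma_g^k \prec h$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) Only the last claim needs proof, and it follows from $(g/h)^\dagger \prec 1/T$.

  (2) If $w \succeq 1/T$, then differentiating $1/w \preceq T$ gives $w^\dagger \preceq w$. Taking $w = \sigma_h$ proves the first claim. For the second, write $(h')^\dagger = h^\dagger + h^{\dagger\dagger}$. If $h^\dagger \succeq 1/T$, take $w = h^\dagger$. Otherwise $T^{-2} \prec h^\dagger \prec T^{-1}$ by Fact~\ref{hfield}(1), so $h^{\dagger\dagger} \preceq 1/T$ by Fact~\ref{hfield}(2) applied to $1/h^\dagger$ and $T^2$.

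  (3) We have $f' = h(f/h)' + h^\dagger f \preceq h\sigma_h$. Since $\sigma_{h\sigma_h} \preceq \sigma_h$, this can be iterated.

  (4) Note that $\sigma_g \asymp g^\dagger$. We have $g^{1/2} \prec h$, since otherwise Fact~\ref{hfield}(2) would give $g^\dagger \preceq h^\dagger$. Moreover $g^{1/2}\sigma_g^k \prec 1$. Indeed, for $k \geq 1$ it has the same size as the $k$-th power of $(g^{1/(2k)})' \prec 1$.
\end{proof}

\section{Flat series and monotonicity}

Fix a Taylor action of $\Hb$ on $\Ub$. For $a \in \Ub^{>\Rb}$ and $0 < \rho \prec a$, the \textbf{ball} $B(a,\rho)$ is the class $\{t \in \Ub : t - a \preceq \rho\}$. It equals $B(t,\rho)$ for each of its points $t$.

\begin{lem}\label{flat}
  If $\sigma_h(a)\rho \prec 1$, then $h(t) \sim h(a)$ and $\sigma_h(t)\rho \prec 1$ for all $t \in B(a,\rho)$.
\end{lem}
\begin{proof}
  Let $\mf$ be the leading monomial of $h$, so that $\sigma_\mf \asymp \sigma_h$. By (A3) and Lemma~\ref{sigma}(3), we have $\mf(t) - \mf(a) \preceq \mf(a)\sigma_\mf(a)\rho \prec \mf(a)$, hence $h(t) \sim h(a)$. By Lemma~\ref{sigma}(2), the same argument applies to $\sigma_h$ in place of $h$.
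\end{proof}

In this situation we call $h$ \textbf{flat} on $B(a,\rho)$. If $h$ is not flat, then $\sigma_h(t)\rho \succeq 1$ at \emph{every} point $t$ of the ball. Flatness depends only on the leading monomial, and it passes to smaller balls. By Lemma~\ref{sigma}, the flat elements form a multiplicative group that contains $T$. If $h$ is flat, then so is $\sigma_h$, and so is $h'$ provided that $h \not\asymp 1$.

The next estimate holds whether or not the Taylor series converges.

\begin{lem}\label{remainder}
  Let $\mf \in \Hb$ be a monomial, and let $x > \Rb$, $0 \neq \delta \prec x$ and $N \geq 1$. Then
  \[ \mf(x+\delta) - \sum_{j<N} \frac{\mf^{(j)}(x)}{j!}\delta^j \preceq \max_{t \in \{x,x+\delta\}} \mf(t)\,|\sigma_\mf(t)\delta|^N. \]
\end{lem}
\begin{proof}
  By Lemma~\ref{sigma}(3), $\mf^{(j)}(x)\delta^j \preceq \mf(x)(\sigma_\mf(x)\delta)^j$ for all $j$. If $\mf$ is flat on $B(x,|\delta|)$, apply (A3) and sum these bounds over $j \geq N$. Otherwise $\sigma_\mf(t)\delta \succeq 1$ for both values of $t$, and each term on the left separately satisfies the bound.
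\end{proof}

\begin{prop}\label{criterion}
  Let $f,p,q \in \Hb^{>\Rb}$ with $p \circ f - q \prec 1$. If $p$ and $q$ are strictly increasing on $\Ub^{>\Rb}$, then so is $f$.
\end{prop}
\begin{proof}
  We have $p \circ f = (T + \varepsilon) \circ q$ with $\varepsilon \prec 1$. It suffices to show that $\varepsilon(x+\delta) - \varepsilon(x) \prec \delta$ for $\delta > 0$. This is clear if $\delta \succeq 1$. If $\delta \prec 1$, note that every monomial $\mf$ of $\varepsilon$ satisfies $\mf\sigma_\mf = |\mf'| + \mf/T \prec 1$. Lemma~\ref{remainder} with $N = 1$ gives $\mf(x+\delta) - \mf(x) \prec \delta$, and we conclude by summing over $\mf$.
\end{proof}

\begin{prop}\label{examples}
  The following are monotonic Taylor actions:
  \begin{enumerate}
    \item the action of $\OM$ on any confluent field of transseries;
    \item the action of $\Lt$ on itself, and more generally any Taylor action of $\Lt$ in which the hyperlogarithms are strictly increasing.
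  \end{enumerate}
\end{prop}
\begin{proof}
  (1) Property (A1) and associativity are recalled in~\cite[\S1]{Man26}, and compositional inverses exist by~\cite[Cor.~3.20]{Bag25}. Property (A3) is~\cite[Thm.~3]{BM25} when $\Ub = \OM$, and it is noted there that other targets can be used. The summability assertion of (A3) holds for every $\Ub$ by~\cite[Thm.~2]{BM25}. For completeness, we deduce the identity from it.

  Let $f$, $x$, $\delta$ be as in (A3). We first check that the double family $(\mf^{(k)}(x)\delta^k)$, indexed by $\mf \in \supp f$ and $k \in \Nb$, is summable. If not, there are distinct pairs $(\mf_j,k_j)$, $j \in \Nb$, and a weakly increasing sequence of monomials $\nf_j \in \supp(\mf_j^{(k_j)}(x)\delta^{k_j})$. The family is summable for each fixed $k$, so we may take the $k_j$ distinct. Let $g = \sum r_\mf \mf$, where $\mf$ ranges over $\{\mf_j : j \in \Nb\}$. The coefficient of $\nf_j$ in $g^{(k_j)}(x)\delta^{k_j}$ is a non-zero linear form in finitely many $r_\mf$. Choose the reals $r_\mf$ linearly independent over the countable field generated by the coefficients of these forms. Then no form vanishes, which contradicts summability for $g$.

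  So the identity holds for $f$ if it holds for each monomial $\mf = e^\gamma$ of $f$. The monomials $\nf$ of $\gamma$ satisfy $\nf^\dagger \preceq \gamma^\dagger \prec \mf^\dagger$, so the hypothesis of (A3) holds for $\gamma$. Moreover $\gamma^{(k)}(x)\delta^k \preceq (\sigma_\mf(x)\delta)^k \prec 1$ for $k \geq 1$, by Lemma~\ref{sigma}. Neumann's lemma lets us evaluate the formal identity
  \[ \sum_{k \geq 0} \frac{\mf^{(k)}(x)}{k!}X^k = \mf(x)\exp\Bigl(\sum_{k \geq 1}\frac{\gamma^{(k)}(x)}{k!}X^k\Bigr) \]
  at $X = \delta$. Thus (A3) holds for $\mf$ if and only if it holds for $\gamma$. It holds for $T$, hence for the iterated logarithms of $T$, and hence in general by induction on the exponential rank (see~\cite[\S2]{Man26}).

  Monotonicity is~\cite[Thm.~1]{Man26}. It also follows from Proposition~\ref{criterion}, since for every $f > \Rb$ there are iterated logarithms $p$, $q$ of $T$ with $p \circ f - q \prec 1$.

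  (2) The field $\Lt$ is an $H$-field with a composition satisfying (A1), (A3) and associativity. These results of~\cite{Bag22} are recalled in~\cite[\S\S2.5--2.7]{Bag25}, and inverses exist by~\cite[Cor.~3.18]{Bag25}. Hyperlogarithms are strictly increasing on $\Lt^{>\Rb}$, as in any hyperserial field~\cite{BHK21}. Finally, by~\cite[Lem.~3.17]{Bag25}, for every $f \in \Lt^{>\Rb}$ there is a hyperlogarithm $\ell$ such that $\ell \circ f \circ \ell^{\inv} - T \prec 1$. Apply Proposition~\ref{criterion} with $p = q = \ell$.
\end{proof}

For the rest of the paper, we fix a \emph{monotonic} Taylor action and set $\Ac = \Ub \otimes_\Rb \Hb$. We shall prove Theorems~\ref{rolle} and~\ref{descartes} and their corollaries in this generality. By Proposition~\ref{examples}, this covers omega-series and also proves Theorem~\ref{hyper}.

\begin{lem}\label{first-order}
  Let $g \in \Hb^{>\Rb}$, $x \in \Ub^{>\Rb}$ and $0 \neq \delta \prec x$.
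  \begin{enumerate}
    \item If $g^\dagger(x)\delta \prec 1$, then $g(x+\delta) - g(x) \sim g'(x)\delta$.
    \item We have $g(x+\delta) - g(x) \prec 1$ if and only if $g'(x)\delta \prec 1$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) Let $r\mf$ be the leading term of $g$. By Lemma~\ref{sigma}, $\mf^{(k)} \preceq \mf'\sigma_\mf^{k-1}$ for $k \geq 1$, so (A3) gives the claim for $\mf$. For every real $r' > 0$, both series $r'\mf \pm (g - r\mf)$ are positive infinite, hence increasing. Therefore the increment of $g - r\mf$ is $\prec$ that of $\mf$. Since $g' \sim r\mf'$, the claim follows for $g$.

  (2) If $g'(x)\delta \preceq 1$, then (1) applies. Otherwise, one of the points $x \pm 1/g'(x)$ lies between $x$ and $x+\delta$. Applying (1) at that point and using monotonicity, we find $g(x+\delta) - g(x) \succeq 1$.
\end{proof}

\section{Preparation on a ball}

A flat series can still contain small monomials that are not flat, and then (A3) does not apply to it. We show that these monomials are negligible in any linear combination of flat series, however the coefficients are chosen.

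\begin{prop}\label{preparation}
  Let $F = \sum_{i=1}^n c_i f_i$ be in reduced form, with every $f_i$ flat on $B = B(a,\rho)$, and let $b_j = F^{(j)}(a)\rho^j/j!$. There are $d \in \Nb$ with $b_d \neq 0$, a positive $\eta \prec 1$, and a monic $Q \in \Ub[X]$ of degree $d$, such that the following hold for all $t = a + \rho\theta \in B$.
  \begin{enumerate}
    \item $F(t) = \sum_{j \leq d} b_j\theta^j + O(\eta b_d\theta^{d+1})$.
    \item Let $0 < \rho' \preceq \rho$. If every monomial of the $f_i$ that is flat on $B(t,\rho')$ is already flat on $B$, then
    \[ F(t) = b_d Q(\theta)(1 + o(1)) + O\bigl(\eta b_d (\rho'/\rho)^d\bigr). \]
  \end{enumerate}
\end{prop}
\begin{proof}
  Write $f_i = g_i + h_i$, where $g_i$ is the sum of the terms of $f_i$ that are flat on $B$, so that $g_i \sim f_i$. Put $G = \sum_i c_i g_i$, $R = \sum_i c_i h_i$ and $c = \max_i |c_i|$. By (A3), the family $p_j = G^{(j)}(a)\rho^j/j!$ is summable, and
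  \begin{equation}\label{exact}
    G(a + \rho\theta) = \sum_{j \in \Nb} p_j\theta^j \qquad \text{for } \theta \preceq 1.
  \end{equation}

  \textbf{The size of $G$.} The Wronskian of $g_1,\dots,g_n$ is non-zero and flat. This follows by induction from the identity
  \[ W(g_1,\dots,g_n) = g_1^n\, W\bigl((g_2/g_1)',\dots,(g_n/g_1)'\bigr), \]
  because the series $(g_i/g_1)'$ for $i \geq 2$ are non-zero, flat, and strictly increasing for $\prec$. Each entry $g_i^{(j)}$ of the Wronskian matrix is dominated by the flat element $g_i\sigma_{g_i}^j$. By Cramer's rule, there is a flat $\phi > 0$ such that $c \preceq \phi(a)\max_{j<n}|G^{(j)}(a)|$.

  In particular, not all $p_j$ vanish. By summability, there is a last index $d$ such that $p_j \preceq p_d$ for all $j$. There is also an infinitesimal $\eta \geq \rho/a$ such that $p_j \preceq \eta p_d$ for all $j > d$. Since $\rho^j \geq (\rho/a)^n$ for $j < n$, we have
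  \begin{equation}\label{conditioning}
    c\,(\rho/a)^n \preceq \phi(a)\,p_d.
  \end{equation}

  \textbf{The size of $R$.} Let $\mf$ be a monomial of some $h_i$. We claim that
  \begin{equation}\label{tail}
    c\,\mf(t)\,(\sigma_\mf(t)\rho)^N \preceq \eta p_d \qquad \text{for all } t \in B \text{ and } N \in \Nb.
  \end{equation}
  As $\sigma_\mf(t)\rho \succeq 1$, we may assume $N > n$. We have $\mf \prec 1$, for otherwise $1 \preceq \mf \preceq f_i$ would make $\mf$ flat. The element $\psi = 1/(\phi T^N)$ is flat and $\mf$ is not, so $\sigma_\psi \prec \sigma_\mf$. Lemma~\ref{sigma}(4) gives $\mf\sigma_\mf^N \prec \psi$. Since $\psi(t) \sim \psi(a)$, the left-hand side of~\eqref{tail} is $\preceq c\,(\rho/a)^N/\phi(a)$. The claim now follows from~\eqref{conditioning}.

  \textbf{Proof of (1).} Combine~\eqref{tail} with Lemma~\ref{sigma}(3), and separately with Lemma~\ref{remainder} for $N = d+1$. Summing over the monomials of the $h_i$ gives
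  \[ R^{(j)}(a)\rho^j \preceq \eta p_d \quad \text{for all } j, \qquad R(a+\rho\theta) = \sum_{j \leq d}\frac{R^{(j)}(a)\rho^j}{j!}\theta^j + O(\eta p_d\theta^{d+1}). \]
  In particular $b_d \sim p_d$, and adding~\eqref{exact} proves (1).

  \textbf{Proof of (2).} By summability, $P = \sum_j (p_j/p_d)X^j$ can be regarded as a series in the monomials $\preceq 1$ of $\Ub$, with coefficients in $\Rb[X]$. Such series form a ring. By Neumann's lemma, substituting any $\theta \preceq 1$ for $X$ is a ring homomorphism to $\Ub$.

  Write $P = P_0 + P_1$, where $P_0 \in \Rb[X]$ is monic of degree $d$ and $P_1$ has infinitesimal support. Let $\quo$ take the quotient of Euclidean division by $P_0$ in each coefficient. Define $A_0 = 1$ and $A_{k+1} = -\quo(P_1A_k)$. Then $\supp A_k \subseteq (\supp P_1)^k$, so $A = \sum_k A_k$ exists, and
  \[ \quo(PA) = A + \quo(P_1A) = 1. \]
  Hence $Q = PA$ is a monic polynomial of degree $d$ over $\Ub$. As $A(\theta) \sim 1$, we obtain $G(t) = b_dQ(\theta)(1+o(1))$.

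  Finally, under the hypothesis of (2), each monomial $\mf$ of the $h_i$ satisfies $\sigma_\mf(t)\rho' \succeq 1$. By~\eqref{tail},
  \[ c\,\mf(t) \preceq c\,\mf(t)(\sigma_\mf(t)\rho')^d \preceq \eta p_d(\rho'/\rho)^d. \]
  Summing over $\mf$ gives the required bound on $R(t)$.
\end{proof}

\begin{cor}\label{local}
  Every non-zero $F \in \Ac$ has finite multiplicity $k$ at each $a \in \Ub^{>\Rb}$, and $F(a+\delta) \sim F^{(k)}(a)\delta^k/k!$ for all sufficiently small $\delta \neq 0$.
\end{cor}
\begin{proof}
  Put $F$ in reduced form, choose $\rho$ so small that all $f_i$ are flat on $B(a,\rho)$, and apply Proposition~\ref{preparation}(1).
\end{proof}

\section{Signs near a gap}

A \textbf{gap} $\xi$ is a partition of $\Ub^{>\Rb}$ into a non-empty left side without maximum and a non-empty right side without minimum. The remaining elements of $\Ub$ count as lying on the left. A \textbf{neighbourhood} of $\xi$ is an interval $I = [x,y] \subseteq \Ub^{>\Rb}$ with $x$ on the left and $y$ on the right, and $|I| = y - x$ is its length. A property holds \textbf{near} $\xi$ if it holds on some neighbourhood.

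Let $\Phi$ and $\Psi$ be functions defined near $\xi$, with $\Psi$ nowhere zero. We write $\Phi \ll \Psi$ if for every real $r > 0$ we have $|\Phi| \leq r|\Psi|$ near $\xi$. We write $\Phi \approx \Psi$ if $\Phi - \Psi \ll \Psi$. We say that $\Phi$ \textbf{diverges} if either $e^{\Phi} \ll 1$ or $e^{-\Phi} \ll 1$.

Given $a \in \Ub$, let $\iota = 1$ if $a$ is on the left and $\iota = -1$ otherwise. Put
\[ D_a = \{s > 0 : a + \iota s \text{ is on the same side as } a\}. \]
We call $a$ a \textbf{centre} of $\xi$ if $D_a$ is closed under doubling. When a centre $a$ is fixed, we use the variable $s = |t-a|$, so that $t = a + \iota s$ near $\xi$.

\begin{lem}\label{cuts}
  Suppose that $\xi$ has a neighbourhood of finite length.
  \begin{enumerate}
    \item If $a$ is a centre, then $a > \Rb$ and all elements of $D_a$ are infinitesimal. Moreover, given $\beta,\beta' \in \Ub^{\neq 0}$ and integers $i < j$, one of $\beta s^i$ and $\beta' s^j$ is $\ll$ the other.
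    \item If there is no centre, then for every $z \in \Ub$ there is a neighbourhood $I$ with $|I| \prec \dist(z,I)$. Moreover, given a set of neighbourhoods $I_j$, there is a neighbourhood $I$ with $|I| \prec |I_j|$ for all $j$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) There are $s \in D_a$ and $N \in \Nb$ with $s + N \notin D_a$. Closure under doubling forces $N \notin D_a$, and then $D_a$ contains no positive real. In particular $a > \Rb$. Next, let $s_0 = |\beta/\beta'|^{1/(j-i)}$. If $s_0 \in D_a$, then $Ns_0 \in D_a$ for all $N \geq 1$, so $s_0 \ll s$. Otherwise $s_0/N \notin D_a$ for all $N \geq 1$, so $s \ll s_0$.

  (2) Choose $s \in D_z$ with $2s \notin D_z$. Let $r$ be the supremum of the reals $r'$ with $r's \in D_z$, and let $z' = z + \iota rs$. All elements of $D_{z'}$ are $\prec s$. As $z'$ is not a centre either, there is $s' \in D_{z'}$ with $2s' \notin D_{z'}$. The points at distance $s'$ and $2s'$ from $z'$, in the direction of $\xi$, bound a neighbourhood. Its length is $s' \prec s$, and its distance from $z$ is $\asymp s$.

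  For the last claim, Fact~\ref{hahn}(3) provides $z$ with $\dist(z,I_j) \preceq |I_j|$ for all $j$. Take $I$ with $|I| \prec \dist(z,I)$. Since $I$ meets each $I_j$, we have $\dist(z,I) \preceq |I_j|$.
\end{proof}

We first describe a single group of terms.

\begin{prop}\label{cluster}
  Suppose that $\xi$ has a neighbourhood of finite length. Let $F = \sum_i c_i f_i$ be in reduced form, with $f_i^\dagger \preceq 1$ for all $i$.
  \begin{enumerate}
    \item If $\xi$ has no centre, then $F \approx \beta$ for some $\beta \in \Ub^{\neq 0}$.
    \item If $a$ is a centre, then $F \approx \beta s^k$ for some $\beta \in \Ub^{\neq 0}$ and $k \in \Nb$.
  \end{enumerate}
\end{prop}
\begin{proof}
  The $f_i$ are flat on every ball of infinitesimal radius.

  \textbf{Case of no centre.} To each neighbourhood $I = [x,y]$ of finite length, attach the ball $B_I = B(x,|I|)$. The monomials of the $f_i$ form a set. By Lemma~\ref{cuts}(2), we can therefore choose $I$ of infinitesimal length such that each of these monomials that is flat on some $B_{I'}$ is flat on $B_I$. Apply Proposition~\ref{preparation} to $B_I = B(a,\rho)$, and factor
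  \[ Q\Bigl(\frac{t-a}{\rho}\Bigr) = \rho^{-d}\prod_{l=1}^d (t - z_l), \qquad z_l \in \Ub[\sqrt{-1}]. \]
  By Lemma~\ref{cuts}(2) again, there is a neighbourhood $I' \subseteq I$ whose length $\rho'$ is $\prec$ its distance from the real part of each $z_l$. On $I'$, the values of the displayed polynomial are all $\sim$ to one another, and they are $\succeq (\rho'/\rho)^d$. By Proposition~\ref{preparation}(2), the values of $F$ on $I'$ are non-zero and all $\sim$ to one another.

  \textbf{Case where $D_a$ omits an infinitesimal $\rho > 0$.} Near $\xi$ we have $s \leq \rho$. Proposition~\ref{preparation}(1) on $B(a,\rho)$ gives
  \[ F(t) = \sum_{j \leq d} b_j(\iota s/\rho)^j + o\bigl(b_d(s/\rho)^d\bigr). \]
  By Lemma~\ref{cuts}(1), one term of the sum is $\gg$ all the others, and $F$ is $\approx$ that term.

  \textbf{Case where $D_a$ contains all positive infinitesimals.} Write $f_i = e^{r_iT}g_i$ with $r_i \in \Rb$ and $g_i^\dagger \prec 1$, so that the $g_i$ are flat on $B(a,1)$. For each value $r$ of the $r_i$, apply Proposition~\ref{preparation}(1) to $\sum_{r_i = r} c_ig_i$. We obtain non-zero polynomials $P_r \in \Ub[X]$ and a positive $\eta \prec 1$ such that
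  \[ F(a+\theta) = \sum_r e^{r\theta}P_r(\theta) + O(\eta m) \qquad \text{for } \theta \preceq 1, \]
  where $m$ is the largest absolute value of a coefficient of the $P_r$. Replace the coefficients of each $P_r/m$ by their standard parts, and enlarge $\eta$ accordingly. This gives $F(a+\theta) = m(\varphi(\theta) + O(\eta))$, where $\varphi$ is a non-zero exponential polynomial over $\Rb$.

  Let $r_0\theta^k$ be the first non-zero term of the Taylor series of $\varphi$ at $0$. Then $\varphi(\iota s) \approx r_0(\iota s)^k$: use the power series of $\exp$ when $s$ is infinitesimal, and take standard parts otherwise. Near $\xi$ we also have $s \geq \eta^{1/(k+1)}$, so $\eta \prec s^k$. Thus $F \approx m r_0\iota^k s^k$.
\end{proof}

We now compare different groups. Call $\gamma \in \Hb^{>\Rb}$ \textbf{slow} at $\xi$ if $\gamma(y) - \gamma(x) \preceq 1$ for some neighbourhood $[x,y]$. By monotonicity, a sum of two elements of $\Hb^{>\Rb}$ is slow if and only if both are. Consequently, if $\gamma$ is slow and $\Rb < \gamma_1 \preceq \gamma$, then $\gamma_1$ is slow.

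\begin{prop}\label{steep}
  Suppose that $\gamma \in \Hb^{>\Rb}$ is not slow at $\xi$, and let $c \in \Ub$.
  \begin{enumerate}
    \item The function $\gamma(t) - c$ diverges.
    \item If $\xi$ has a neighbourhood of finite length and a centre $a$, then for every $k \in \Zb$ the function $\Theta(t) = \gamma(t) + k\log s - c$ diverges.
  \end{enumerate}
\end{prop}
\begin{proof}
  (1) We may assume $c > \Rb$. Since $\gamma$ is an increasing bijection of $\Ub^{>\Rb}$, the classes $\{t : |\gamma(t) - c| \leq N\}$, for $N \in \Nb$, are nested closed intervals. None of them is a neighbourhood of $\xi$, so they all lie on the same side of $\xi$.

  (2) Here $T$ is slow, so $\gamma \succ T$ and $\gamma' \succ 1$. Also $\gamma' \prec \gamma^2$, because $(1/\gamma)' \prec 1$. Let $s_0 = 1/\gamma'(a)$. Lemma~\ref{first-order}(1) gives $|\gamma(a + \iota s_0) - \gamma(a)| \sim 1$. As $\gamma$ is not slow, $s_0 \in D_a$, and therefore $s_0 \ll s$.

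  We work on the neighbourhood where $s_0 \leq s \leq 1$. There $\gamma(t) - \gamma(a) \succeq 1$, so $\gamma'(t)s \succeq 1$ by Lemma~\ref{first-order}(2) applied at $t$. Hence $\gamma(t)^{-2} \leq s \leq 1$, and
  \[ |k\log s| \leq \sqrt{\gamma(t)}. \]
  We may thus assume $c > \Rb$. Consider the closed interval $J = \{t : |\gamma(t) - c| \leq 3\sqrt{c}\}$. We have $\Theta \geq \sqrt{c}$ to the right of $J$, and $\Theta \leq -\sqrt{c}$ to its left. So we are done unless $J$ is a neighbourhood of $\xi$.

  In that case, let $I$ be the neighbourhood on which $t \in J$ and $s_0 \leq s \leq 1$. On $I$ we have $\gamma(t) \sim c$. Choose $s_1 \in D_a$ with $t_1 = a + \iota s_1 \in I$. Since $2s_1 \in D_a$, we also have $t_1 + \iota s_1 \in I$. We now apply Lemma~\ref{first-order}(2) to $\log\gamma$ three times.
  \begin{itemize}
    \item Between $t_1$ and $t_1 + \iota s_1$, it gives $\gamma^\dagger(t_1)s_1 \prec 1$.
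    \item Between $t_1$ and $a$, it then gives $\gamma(a) \sim \gamma(t_1) \sim c$.
    \item Between $a$ and any $t \in I$, it then gives $\gamma^\dagger(a)s \prec 1$.
  \end{itemize}
  By Lemma~\ref{first-order}(1), $\gamma(t) - \gamma(a) \sim \iota s/s_0$ on $I$. Put $c' = c - \gamma(a) - k\log s_0$. Since $1 \ll s/s_0$, we get
  \[ \Theta(t) + c' = \gamma(t) - \gamma(a) + k\log(s/s_0) \approx \iota s/s_0. \]
  By Lemma~\ref{cuts}(1), either $c' \ll s/s_0$ or $s/s_0 \ll c'$. Accordingly $\Theta \approx \iota s/s_0$, or $\Theta \approx -c'$ with $c' \succ 1$. In both cases $\Theta$ diverges.
\end{proof}

\begin{thm}\label{gap}
  Every non-zero $F \in \Ac$ has constant non-zero sign near every gap $\xi$.
\end{thm}
\begin{proof}
  Write $F = \sum_{i=1}^n c_if_i$ in reduced form, and let $\gamma_{ij} = \log(f_j/f_i) > \Rb$ for $i < j$. Put $i$ and $j$ in the same group if $\gamma_{ij}$ is slow. Since $\gamma_{il} = \gamma_{ij} + \gamma_{jl}$ for $i < j < l$, this partitions the indices.

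  Suppose first that all groups are singletons. By Proposition~\ref{steep}(1), of any two terms $c_if_i$, one is $\ll$ the other. So $F \approx c_if_i$ for some $i$, and we are done.

  Otherwise, let $u$ be the largest of the slow $\gamma_{ij}$. Replace each $f_i$ by $f_i \circ u^{\inv}$, and replace $\xi$ by its image under the increasing bijection $t \mapsto u(t)$. The groups do not change, and now $u = T$. Thus $\xi$ has a neighbourhood of finite length, and $(f_j/f_i)^\dagger = \gamma_{ij}' \preceq 1$ whenever $i < j$ are in the same group. Fix a centre if there is one.

  Let $C$ be a group with least element $i$. Proposition~\ref{cluster}, applied to $\sum_{j \in C} c_j f_j/f_i$, gives
  \[ \sum_{j \in C} c_jf_j(t) \approx \beta_C f_i(t)\,s^{k_C}, \]
  where the factor $s^{k_C}$ is absent if there is no centre. For two different groups, the logarithm of the absolute value of the ratio of the right-hand sides is $\pm(\gamma_{ij}(t) + k\log s - c)$, with $\gamma_{ij}$ not slow. It diverges by Proposition~\ref{steep}. Hence one group is $\gg$ all the others, and $F$ has the sign of the corresponding $\beta_C$ near $\xi$.
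\end{proof}

\section{Proof of Rolle's theorem and of the rule of signs}

\begin{lem}\label{first-zero}
  Let $F \in \Ac$ be non-zero, and let $\Rb < x < y$. Either $F$ has constant non-zero sign on $(x,y]$, or there is $w \in (x,y]$ such that $F(w) = 0$ and $F$ has constant non-zero sign on $(x,w)$.
\end{lem}
\begin{proof}
  Let $L$ consist of the $t \leq x$, together with the $t > x$ such that $F$ has constant non-zero sign on $(x,t]$. By Corollary~\ref{local}, $L$ contains points greater than $x$ and has no maximum. Suppose that $y \notin L$. By Theorem~\ref{gap}, $L$ is not the left side of a gap, so its complement has a minimum $w$. If $F(w) \neq 0$, then Corollary~\ref{local} at $w$ gives $w \in L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rolle}]
  (1) After subtracting a constant, we may assume $F(x)F(y) < 0$ and look for a zero. Just to the right of $x$, the function $F$ has the sign of $F(x)$. So the second alternative of Lemma~\ref{first-zero} holds.

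  (2) We may assume $F(x) = F(y) = 0$ and $F \neq 0$. Take $w$ as in Lemma~\ref{first-zero}. If $F$ has multiplicity $k \geq 1$ at $a$, then Corollary~\ref{local}, applied to $F$ and $F'$, gives
  \[ F'(a+\delta)/F(a+\delta) \sim k/\delta \qquad \text{for small } \delta \neq 0. \]
  Thus $F'/F$ is positive just to the right of $x$, and negative just to the left of $w$. So $F'$ changes sign in $(x,w)$, and it has a zero there by (1).

  The last assertion follows by applying (2) to $F(t) - \lambda t$, where $\lambda = \frac{F(y)-F(x)}{y-x}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{descartes}]
  We argue by induction on the number $V$ of sign changes of $(c_1,\dots,c_n)$. If $V = 0$, then $F$ has no zeros. Otherwise, pick $k$ with $c_kc_{k+1} < 0$, and consider
  \[ (F/f_k)' = \sum_{i \neq k} c_i\,(f_i/f_k)'. \]
  The series $(f_i/f_k)'$ are negative for $i < k$ and positive for $i > k$. By Fact~\ref{hfield}, they are strictly increasing for $\prec$. So $(F/f_k)'$ has a reduced form with coefficients
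  \[ (-c_1,\dots,-c_{k-1},c_{k+1},\dots,c_n). \]
  Since $-c_k$ and $c_{k+1}$ have the same sign, this sequence has $V-1$ sign changes.

  By the Leibniz rule, $F$ and $F/f_k$ have the same zeros, with the same multiplicities. If there were at least $V+1$ of them, Theorem~\ref{rolle}(2) would give at least $V$ zeros of $(F/f_k)'$, counted with multiplicity. This contradicts the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{tp}]
  (1) We argue by induction on $n$, the case $n = 1$ being trivial. Let $F(t)$ be the determinant with $x_n$ replaced by $t$. It is a linear combination of the $f_i$, and the coefficient of $f_n$ is positive by inductive hypothesis. By Theorem~\ref{descartes}, its only zeros are $x_1,\dots,x_{n-1}$, so its sign is constant for $t > x_{n-1}$. Each $f_n/f_i$ with $i < n$ is an increasing bijection of $\Ub^{>\Rb}$, hence $F(t) > 0$ for large $t$.

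  (2) The monomials of degree at most $d$ in $f_1,\dots,f_n$ span a real vector space of dimension at most $\binom{n+d}{d}$. So $P(f_1,\dots,f_n)$ is either zero or has a reduced form with at most that many terms, and Theorem~\ref{descartes} gives the bound. By Theorem~\ref{rolle}(1), the sign is constant on each interval that contains no zero. The claim for semialgebraic classes follows by taking Boolean combinations.
\end{proof}

\section{Taylor's formula}

\begin{proof}[Proof of Corollary~\ref{lagrange}]
  Choose $\lambda \in \Ub$ so that
  \[ E(t) = F(t) - \sum_{j<n}\frac{F^{(j)}(x)}{j!}(t-x)^j - \frac{\lambda}{n!}(t-x)^n \]
  vanishes at $y$. Then $E \in \Ac$, and $E^{(j)}(x) = 0$ for $j < n$. Applying Theorem~\ref{rolle}(2) successively to $E, E', \dots, E^{(n-1)}$, we find $z$ strictly between $x$ and $y$ with $E^{(n)}(z) = 0$. This says that $\lambda = F^{(n)}(z)$.

  The case $n = 1$ is the mean value property. The convexity inequalities follow from it, because $f'$ is strictly increasing when $f'' > 0$.
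\end{proof}

\begin{rem}\label{LE}
  Take $\Ub = \OM$, and let $f \in \LE$ and $x,y \in \LE^{>\Rb}$. If $f^{(n)}$ is constant, then the midpoint of $x$ and $y$ serves as $z$. Otherwise, let $g > \Rb$ be one of $\pm f^{(n)}$ or $\pm 1/(f^{(n)} - r)$ with $r \in \Rb$. The formula shows that $g(z) \in \LE$. Since $\LE$ is closed under composition and compositional inversion~\cite{DMM01}, we get $z \in \LE$.
\end{rem}

In the range of~\cite[Thm.~3]{Man26} one has $f^{(n)}(z) \asymp f^{(n)}(x)$, so Corollary~\ref{lagrange} refines that approximation. It also decides when the approximation holds for all positive increments. The case $n = 1$ of the following statement is suggested in~\cite[Rem.~5.5]{Man26}.

\begin{cor}
  Let $f \in \Hb$, $x \in \Ub^{>\Rb}$ and $n \geq 1$. The estimate
  \[ f(x+\delta) = \sum_{j<n}\frac{f^{(j)}(x)}{j!}\delta^j + O\bigl(f^{(n)}(x)\delta^n\bigr) \]
  holds for all $\delta > 0$ if and only if $f \preceq T^n$.
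\end{cor}
\begin{proof}
  If $f \preceq T^n$, then $f^{(n)} \preceq 1$ by Lemma~\ref{sigma}(3). So either $f^{(n)} \asymp 1$, or $|f^{(n)}|$ is non-increasing. In both cases $f^{(n)}(z) \preceq f^{(n)}(x)$ for $z > x$, and Corollary~\ref{lagrange} gives the estimate.

  If $f \succ T^n$, then $|f|/T^n$ is an increasing bijection of $\Ub^{>\Rb}$. For large $\delta$, we then have $f(x+\delta) \succ f^{(j)}(x)\delta^j$ for all $j \leq n$, and the estimate fails.
\end{proof}

\end{document}
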